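\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\OEnd}{OEnd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}

\title[Endomorphisms of free groups]{A Tits alternative for endomorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E05, 20F65, 20M20}
\keywords{Tits alternative, free semigroup, free group endomorphism, group of fractions, Stallings graph}

\begin{document}
\begin{abstract}
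Bestvina, Feighn and Handel proved the Tits alternative for groups of automorphisms of a free group $F_n$. We extend it to non-invertible maps: a finitely generated cancellative semigroup of endomorphisms, or of outer endomorphisms, of $F_n$ either contains a non-abelian free semigroup or embeds in a virtually nilpotent group. This applies to every finitely generated semigroup of endomorphisms with non-zero determinant. The proof also gives the Tits alternative for the group of fractions of any Ore semigroup of endomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Let $F=F_n$ be a free group of finite rank $n$, and let $\End(F)$ be its monoid of endomorphisms under composition. Write $\iota_w(y)=wyw^{-1}$. Identifying $\Phi$ with $\iota_w\Phi$ for all $w\in F$ gives the monoid $\OEnd(F)$ of outer endomorphisms, that is, of homotopy classes of self-maps of a connected graph of rank $n$. Extending endomorphisms by the identity on a new letter embeds $\End(F_n)$ in $\OEnd(F_{n+1})$.

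A semigroup is \emph{left cancellative} if $wu=wv$ implies $u=v$, and \emph{cancellative} if in addition $uw=vw$ implies $u=v$. By a \emph{free subsemigroup} we always mean one that is free on two generators. This article concerns the following question.

\begin{quest}\label{q:main}
Let $S$ be a finitely generated cancellative semigroup of endomorphisms of $F$. If $S$ has no free subsemigroup, must it embed in a virtually nilpotent group?
\end{quest}

Statements of this kind go back to Tits \cite{Ti72}, who showed that a linear group in characteristic zero is virtually solvable or contains a non-abelian free group. His theorem has been extended in two directions. One is to automorphisms of free groups. The group $\Aut(F_n)$ is not linear for $n\geq3$ \cite{FP92}, but Bestvina, Feighn and Handel \cite{BFH00,BFH05} proved the same alternative for all subgroups of $\Out(F_n)$. Moreover, the solvable subgroups are virtually abelian \cite{Al02,BFH04}. The other direction is to non-invertible maps. Okni\'nski and Salwa \cite{OS95} answered the analogue of Question \ref{q:main} for matrices. Bell, Huang, Peng and Tucker \cite{BHPT24} proved that a finitely generated semigroup of complex rational functions has polynomially bounded growth or contains a free subsemigroup; see also \cite{Be25}. Question \ref{q:main} is where the two directions meet:

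\begin{table}[!ht]
\centering
\begin{tabular}{|l|l|l|}
\cline{2-3}
\multicolumn{1}{c|}{} & groups & cancellative semigroups\\
\hline
endomorphisms of a vector space & \cite{Ti72} & \cite{OS95}\\
\hline
endomorphisms of a free group & \cite{BFH00,BFH05} & Question \ref{q:main}\\
\hline
\end{tabular}
\end{table}

The dynamics of a single non-surjective endomorphism of $F$ was described by Reynolds \cite{Re10} and Mutanguha \cite{Mu21}. For semigroups of automorphisms, an affirmative answer follows quickly from work of Handel and Mosher \cite{HM23}; see Lemma \ref{lem:N}. We know of no earlier treatment of Question \ref{q:main} for semigroups with non-invertible elements. Our first main result answers it in every rank.

\begin{thm}\label{thm:main}
Let $S$ be a finitely generated cancellative subsemigroup of $\End(F)$ or of $\OEnd(F)$. Then exactly one of the following holds:
\begin{enumerate}
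\item $S$ contains a free subsemigroup;
\item $S$ embeds in a virtually nilpotent group, and hence has polynomially bounded growth.
\end{enumerate}
\end{thm}

Cancellativity cannot be omitted, because $\End(F_2)$ contains a semigroup of intermediate growth (Remark \ref{rmk:example}). However, it is often automatic. Define the \emph{determinant} of an endomorphism to be that of the induced map on $F/[F,F]\cong\Z^n$.

\begin{cor}\label{cor:det}
A semigroup generated by finitely many endomorphisms of $F$ with non-zero determinant either contains a free subsemigroup or embeds in a virtually nilpotent group.
\end{cor}

We deduce Theorem \ref{thm:main} from a structure theorem that requires neither finite generation nor right cancellation.

\begin{defn}
A semigroup $S$ is \emph{Ore} if it is left cancellative and $uS\cap vS\neq\emptyset$ for all $u,v\in S$.
\end{defn}

An Ore semigroup has a group of fractions $G(S)$, which we recall in \S\ref{sec:ore}.

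\begin{thm}\label{thm:structure}
Let $S$ be an Ore subsemigroup of $\OEnd(F)$. Then a finite index subgroup of $G(S)$ admits a homomorphism to a group of the form
$$\Out(F_{m_1})\times\dots\times\Out(F_{m_s})\times\GL_d(\Q)$$
whose kernel has virtually abelian commutator subgroup.
\end{thm}

\begin{cor}\label{cor:tits}
If $S\subset\OEnd(F)$ is Ore, then every subgroup of $G(S)$ is virtually solvable or contains a non-abelian free group. A semigroup $S$ of injective endomorphisms of $F$ is left amenable if and only if it is Ore and $G(S)$ is virtually solvable.
\end{cor}

After a reduction to injective endomorphisms, the proof of Theorem \ref{thm:structure} has four steps. Let $\ell$ denote cyclically reduced length on $F$.
\begin{enumerate}
\item[\textbf{(I)}] The Stallings graphs of the images of the elements of $S$ form an inverse system. Its limit $X$ is a compact graph with finitely many branch points (Lemma \ref{lem:branch}).
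\item[\textbf{(II)}] The group $\Aut(X)$ is virtually abelian (Proposition \ref{prop:aut}).
\item[\textbf{(III)}] The fractions that preserve $\ell$ act faithfully on $X$ (Proposition \ref{prop:stab}).
\item[\textbf{(IV)}] The components of $X$ that contain a branch point give the factors $\Out(F_{m_i})$. The fractions acting trivially there move $\ell$ inside a finite dimensional space, which gives the linear factor (Proposition \ref{prop:finite}).
\end{enumerate}
Stallings graphs of iterated images, combined with bounded cancellation, are the tools used for one endomorphism in \cite{Re10,Mu21}. Steps (II) and (IV) adapt two ideas from symbolic dynamics. Donoso, Durand, Maass and Petite \cite{DDMP16} control automorphisms of a subshift through its asymptotic orbits, and Schmieding and Yang \cite{SY21} study flow equivalences through their action on coinvariants.

\section{Ore semigroups of endomorphisms}\label{sec:ore}

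The three lemmas of this section are elementary. Their proofs are given in Appendix \ref{app}.

\subsection{Groups of fractions}
Let $S$ be an Ore semigroup. Write $u\sim v$ if $u\phi=v\phi$ for some $\phi\in S$. This is a congruence, and $S/\!\sim$ is cancellative and Ore. By Ore's theorem \cite[\S1.10]{CP61}, $S/\!\sim$ embeds in a group $G(S)$ whose elements all have the form $vu^{-1}$ with $u,v\in S$. Every homomorphism from $S$ to a group extends uniquely to $G(S)$, and $S\to G(S)$ is injective when $S$ is cancellative. From the definitions,
\begin{equation}\label{eq:fractions}
vu^{-1}=v'u'^{-1}\quad\Longrightarrow\quad u\phi=u'\phi'\ \text{ and }\ v\phi=v'\phi'\ \text{ in $S$, for some }\phi,\phi'\in S.
\end{equation}

\begin{lem}\label{lem:ore}
A left cancellative semigroup with no free subsemigroup is Ore.
\end{lem}

\begin{lem}\label{lem:index}
Let $S$ be Ore, let $G_0$ be a finite index subgroup of $G(S)$, and let $S_0$ be its preimage in $S$. Then $S_0$ is Ore and $G(S_0)=G_0$.
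\end{lem}

\subsection{Reduction to injective endomorphisms}

\begin{lem}\label{lem:reduce}
Let $S\subset\OEnd(F)$ be Ore. There are a free group $B$ of finite rank and an Ore submonoid $S'\subset\OEnd(B)$, consisting of classes of injective endomorphisms, such that $G(S')\cong G(S)$.
\end{lem}

In rank at most one, $\OEnd(F)$ is commutative and Theorem \ref{thm:structure} is trivial. \emph{In \S\ref{sec:graph} and \S\ref{sec:length} we therefore assume that $n\geq2$, and that $S\subset\OEnd(F)$ is Ore, contains the identity and consists of injective classes.} We put $G=G(S)$. Lower case letters $u,v,\phi,\psi$ denote elements of $S$, and the corresponding capitals denote endomorphisms that represent them.

Write $\phi\leq\phi'$ if $\phi'=\phi\psi$ for some $\psi\in S$. Such a $\psi$ is unique. This preorder is directed, and $uS$ is cofinal for each $u\in S$. We use two standard facts about inverse systems indexed by $S$. A limit of non-empty compact Hausdorff spaces is non-empty. For a system of finite sets, the image of the limit in any given term equals the image of the term $\phi$ for all large $\phi$.

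\section{The limit graph of an Ore semigroup}\label{sec:graph}

\subsection{Stallings graphs}
Fix a basis of $F$, and let $T$ be the Cayley tree, with vertex set $F$ and metric $d$. A non-trivial finitely generated subgroup $H$ has a minimal invariant subtree $T_H$, whose set of ends is $\partial H\subset\partial F$. An injective endomorphism is a quasi-isometric embedding, so it extends continuously to an injective self-map of $\partial F$.

We regard a left $F$-set as a labelled graph, with an oriented edge labelled $s$ from $y$ to $s^{-1}y$ whenever $s$ or $s^{-1}$ belongs to the basis. The map $T\to Fy$, $w\mapsto w^{-1}y$, is then the universal covering of the component of $y$. Its deck group is the stabilizer of $y$.

For $\phi\in S$, let $\Omega_\phi$ be the set of representatives $\Phi$ of $\phi$, modulo $[\Phi]=[\Phi\iota_w]$ for $w\in F$. The group $F$ acts transitively on it by $w[\Phi]=[\iota_w\Phi]$. Since $\Phi\iota_w=\iota_{\Phi(w)}\Phi$ and $\Phi(F)$ has trivial centralizer, the stabilizer of $[\Phi]$ is $\Phi(F)$. There are equivariant projections
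$$\Omega_{\phi\psi}\longrightarrow\Omega_\phi,\qquad[\Phi\Psi]\longmapsto[\Phi].$$
To see that they are well defined, suppose $[\Phi\Psi]=[\Phi'\Psi']$. Then $\Phi\Psi=\Phi'\iota_w\Psi$ for some $w$, and $\Phi'\iota_w=\iota_c\Phi$ for some $c$. The element $c$ centralizes $\Phi\Psi(F)$, so $c=1$ and $[\Phi']=[\Phi]$.

Let $\Gamma_\phi\cong\Phi(F)\backslash T_{\Phi(F)}$ be the core of $\Omega_\phi$. This is the Stallings graph \cite{St83} of the conjugacy class of $\Phi(F)$. It is finite and connected, has rank $n$, and has no vertex of valence less than two. Hence it has between $1$ and $2n-2$ \emph{branch points}, meaning vertices of valence at least three. They cut it into at most $3n-3$ \emph{arcs}.

The isomorphism $\Phi:F\to\Phi(F)$ marks $\Gamma_\phi$, that is, identifies its fundamental group with $F$ up to conjugacy. The reduced loop representing $y\neq1$ is labelled by a cyclically reduced conjugate of $\Phi(y)$. The projections restrict to label preserving immersions $\Gamma_{\phi\psi}\to\Gamma_\phi$, which induce $\psi$ with respect to the markings.

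\begin{defn}
Put $\Omega=\varprojlim\Omega_\phi$. The \emph{limit graph} of $S$ is the subgraph $X=\varprojlim\Gamma_\phi$ of $\Omega$. Its sets of vertices and of oriented edges are compact. A \emph{leaf} is a connected component of $X$ as an abstract graph, and it is \emph{branched} if it contains a branch point.
\end{defn}

For example, let $S$ consist of the maps $(x,y)\mapsto(x^m,y)$ of $F_2$, with $m\geq1$. Then $G=\Q_{>0}$, and $X$ is a solenoid with one loop attached.

\begin{lem}\label{lem:branch}
Every vertex of $X$ has valence at least two, and $X$ has between $1$ and $2n-2$ branch points. For each $\phi_0$ there is $\phi\geq\phi_0$ such that the branch points of $\Gamma_\phi$ and those of $X$ have the same image in $\Gamma_{\phi_0}$.
\end{lem}

\begin{proof}
Let $x=(x_\phi)$ be a vertex of $X$. The set of labels of edges of $\Gamma_\phi$ at $x_\phi$ decreases with $\phi$, and its eventual value is the set of labels at $x$. So $x$ has valence at least two, and it is a branch point exactly when every $x_\phi$ is one. Thus the set of branch points of $X$ is an inverse limit of non-empty sets with at most $2n-2$ elements.
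\end{proof}

Consequently, an unbranched leaf is a line or a circle. Let $K$ be the union of the branch points of $X$ and of all reduced paths between them. It is a finite graph, and the branched leaves are obtained by attaching finitely many infinite \emph{rays} to $K$.

\subsection{The action on branched leaves}
For $x\in\Omega$, let $H_\phi(x)$ be the stabilizer of $x_\phi$, and put
$$A_x=\bigcap_\phi H_\phi(x),\qquad T_x=\bigcap_\phi T_{H_\phi(x)},\qquad\Lambda_x=\bigcap_\phi\partial H_\phi(x).$$
Then $A_x$ is the stabilizer of $x$, and $T_x$ is the preimage of $X$ under the covering $T\to Fx$. If $T_x$ is non-empty, it is a tree with set of ends $\Lambda_x$. It is non-empty as soon as $\Lambda_x$ has two points. Hence the orbit $Fx$ contains at most one leaf, namely $A_x\backslash T_x$, and it contains a branched leaf exactly when $|\Lambda_x|\geq3$.

Let $U$ represent $u\in S$. The injective maps $\Omega_\phi\to\Omega_{u\phi}$, $[\Phi]\mapsto[U\Phi]$, commute with the projections. As $uS$ is cofinal, they define an injective map $x\mapsto Ux$ of $\Omega$ to itself. This construction respects composition, and $\iota_w$ acts as $w$. In particular $U(wx)=U(w)Ux$.

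\begin{lem}\label{lem:action}
We have $A_{Ux}=U(A_x)$ and $\Lambda_{Ux}=U(\Lambda_x)$. The induced action of $S$ on the $F$-orbits in $\Omega$ permutes the orbits that contain a branched leaf.
\end{lem}

\begin{proof}
The formulas follow from $H_{u\phi}(Ux)=U(H_\phi(x))$ and the injectivity of $U$ on $F\cup\partial F$. So $u$ maps the finite set of orbits containing a branched leaf into itself, and it remains to check that it is injective on orbits.

Suppose $Ux=wUy$. Since $\Omega_1$ is a single point, $Ux$ and $Uy$ both have coordinate $[U]$ in $\Omega_u$. So $w$ fixes $[U]$, and $w=U(c)$ for some $c\in F$. Then $Ux=U(cy)$, and $x=cy$.
\end{proof}

Let $G_0\subset G$ be the kernel of this finite permutation action, and let $S_0$ be its preimage in $S$. Choose vertices $x_1,\dots,x_s$, one in each branched leaf, and put
$$A_i=A_{x_i},\qquad I_i=\Lambda_{x_i}\setminus\partial A_i.$$
The group $A_i$ is the fundamental group of a component of $K$, so it has finite rank (possibly zero). The set $I_i$ consists of the ends of the lifts of rays to $T_{x_i}$. So $A_i$ acts freely on $I_i$ with finitely many orbits.

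Let $E_i$ be the group of pairs $(\alpha,\beta)$, where $\alpha\in\Aut(A_i)$ and $\beta$ is a permutation of $I_i$ with $\beta(a\xi)=\alpha(a)\beta(\xi)$. Let $Q_i$ be its quotient by the normal subgroup of pairs $(\iota_a,\ \xi\mapsto a\xi)$, $a\in A_i$.

Each $u\in S_0$ has a representative that fixes $x_i$, unique up to composition with $\iota_a$ for $a\in A_i$. By Lemma \ref{lem:action}, this representative restricts to an element of $E_i$. Using Lemma \ref{lem:index}, we obtain a homomorphism
$$\rho:G_0\longrightarrow Q_1\times\dots\times Q_s.$$

\begin{lem}\label{lem:Q}
Each $Q_i$ has a finite index subgroup that embeds in some $\Out(F_m)$.
\end{lem}

\begin{proof}
If $I_i$ is empty, then $Q_i=\Out(A_i)$. Otherwise, let $\xi_1,\dots,\xi_k$ represent the orbits in $I_i$, and consider the subgroup of $Q_i$ that preserves each orbit. Each of its elements has a unique representative $(\alpha,\beta)$ with $\beta(\xi_1)=\xi_1$. Write $\beta(\xi_j)=a_j\xi_j$, and extend $\alpha$ to the free group $A_i*\langle t_2,\dots,t_k\rangle$ by $t_j\mapsto a_jt_j$. This defines an injective homomorphism to some $\Aut(F_{m-1})\subset\Out(F_m)$.
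\end{proof}

\subsection{Automorphisms of the limit graph}
Let $\Aut(X)$ be the group of graph automorphisms of $X$ that are continuous on vertices and on oriented edges. They need not preserve labels.

Call a subgraph $Y\subset X$ \emph{admissible} if it is closed, contains all branched leaves, and has no vertex of valence less than two. It is then a union of leaves. A leaf not contained in $Y$ is \emph{asymptotic to $Y$} if it contains an infinite reduced path $e_1e_2\cdots$ whose sequence of edges accumulates only on $Y$.

\begin{lem}\label{lem:asymptotic}
A strictly monotone chain of admissible subgraphs has at most $3n-3$ terms. If $Y\neq X$ is admissible, then the number of leaves asymptotic to $Y$ is at least $1$ and at most $6n-6$.
\end{lem}

\begin{proof}
The image $Y_\phi$ of an admissible $Y$ in $\Gamma_\phi$ has no vertex of valence less than two, so it is a non-empty union of arcs. Since $Y$ is closed, $Y=\varprojlim Y_\phi$. A finite strict chain therefore stays strict in $\Gamma_\phi$ for large $\phi$. This proves the first assertion.

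\emph{Upper bound.} Take $m$ distinct leaves asymptotic to $Y$, with paths $\gamma_1,\dots,\gamma_m$ as in the definition. Choose $\phi$ such that the first edge of each $\gamma_j$ projects outside $Y_\phi$. By compactness, only finitely many terms of $\gamma_j$ project outside $Y_\phi$. Let $e_j$ be the last one. Choose $\psi\geq\phi$ such that the $e_j$ have distinct images in $\Gamma_\psi$.

The image of $e_j$ lies on an oriented arc of $\Gamma_\psi$, and the image of $\gamma_j$ follows that arc to its end. So the image of $e_j$ is the last edge of the arc that projects outside $Y_\phi$. It is thus determined by the oriented arc, and $m\leq6n-6$.

\emph{Existence.} Let $Z(\phi)$ be the union of the bi-infinite reduced paths in $X$ that project into $Y_\phi$. It is closed by compactness and contains $Y$, so it is admissible. The graphs $Z(\phi)$ decrease and have intersection $Y$. By the first assertion, we may fix $\phi$ with $Z(\phi)=Y$. As $Y\neq X$, some edge of $X$ projects outside $Y_\phi$.

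For $\psi\geq\phi$, let $P_\psi$ be the compact set of infinite reduced paths in $\Gamma_\psi$ whose first edge projects outside $Y_\phi$ and whose other edges project into $Y_\phi$. We claim that $P_\psi\neq\emptyset$. The preimage of $Y_\phi$ is a proper subgraph of the connected graph $\Gamma_\psi$. Let $C$ be a component of it that meets $Y_\psi$. Some edge outside the preimage ends in $C$. Follow this edge, then a shortest path in $C$ to $Y_\psi$, then any infinite reduced path in $Y_\psi$. The result lies in $P_\psi$.

An element of $\varprojlim P_\psi$ is an infinite reduced path in $X$. Its first edge is not in $Y$, and its edges accumulate only on $Z(\phi)=Y$. So its leaf is asymptotic to $Y$.
\end{proof}

\begin{prop}\label{prop:aut}
The group $\Aut(X)$ is virtually abelian.
\end{prop}

\begin{proof}
Start with the finite set of branched leaves. The closure $Y$ of their union is admissible. If $Y\neq X$, add to the set all leaves asymptotic to $Y$, and repeat. By Lemma \ref{lem:asymptotic}, this process ends with a finite set of leaves whose union is dense in $X$. The set is invariant under $\Aut(X)$ by construction, so $\Aut(X)$ embeds in the automorphism group of that union. The automorphism group of a branched leaf or a circle is finite, and that of a line is infinite dihedral.
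\end{proof}

\section{Length functions on the limit graph}\label{sec:length}

\subsection{Germs of class functions}
Let $\mathcal F$ be the vector space of conjugacy invariant functions $F\to\Q$. It contains the cyclically reduced length $\ell$, and $S$ acts on it on the right by $fu=f\circ U$. The function $\ell\phi$ is the length function of the marked graph $\Gamma_\phi$.

Take a copy of $\mathcal F$ for each $\phi\in S$, and map the copy $\phi$ to the copy $\phi\psi$ by $f\mapsto f\psi$. Let $M$ be the direct limit, and write $f\phi^{-1}\in M$ for the image of $f$ from the copy $\phi$. For $u\in S$, the map $f\phi^{-1}\mapsto f(u\phi)^{-1}$ is a linear automorphism of $M$, because $uS$ is cofinal. We let $u$ act by its inverse. This gives a right action of $S$ by automorphisms, hence a right action of $G$.

We map $\mathcal F$ to $M$ through the copy $\phi=1$. This map is $S$-equivariant, and $f$ vanishes in $M$ exactly when $f\phi=0$ in $\mathcal F$ for some $\phi$.

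\begin{prop}\label{prop:stab}
The stabilizer in $G$ of $\ell\in M$ embeds in $\Aut(X)$.
\end{prop}

\begin{proof}
Note first that an immersion between two of our marked graphs is determined by the outer endomorphism it induces. Indeed, two immersions inducing the same class lift to isometric embeddings of trees that are equivariant for the same homomorphism. These agree on the ends of axes, hence on all ends, hence on branch points, hence everywhere.

Let $g$ fix $\ell$. We can write $g=vu^{-1}$ with $\ell u=\ell v$ in $\mathcal F$. For each $\phi$, the marked graphs $\Gamma_{u\phi}$ and $\Gamma_{v\phi}$ then have the same length function. A free minimal action of $F$ on a tree is determined, up to equivariant isometry, by its length function \cite[Theorem 3.7]{CM87}. So there is an isometry $\theta_\phi:\Gamma_{u\phi}\to\Gamma_{v\phi}$ that preserves the markings. It sends branch points to branch points, so it is a graph isomorphism.

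By the uniqueness just noted, the $\theta_\phi$ commute with the projections. Since $uS$ and $vS$ are cofinal, they define $\theta(g)\in\Aut(X)$. This element does not change when $(u,v)$ is replaced by $(u\phi,v\phi)$, so it depends only on $g$ by \eqref{eq:fractions}. Any two elements of the stabilizer can be written as $vu^{-1}$ and $v'v^{-1}$ with $\ell u=\ell v=\ell v'$ in $\mathcal F$. Uniqueness then shows that $\theta$ is a homomorphism.

Suppose that $\theta(g)$ is the identity. Then $\theta_1:\Gamma_u\to\Gamma_v$ preserves labels on the image of $X$. For large $\phi$, this is also the image of $\Gamma_{u\phi}$. So $\theta_\phi$ preserves both labels and markings. Therefore $u\phi=v\phi$, and $g=1$.
\end{proof}

\subsection{Bounded cancellation}
Let $U$ be an injective endomorphism. There is a constant $C$ such that, for every reduced product $w_1w_2$, at most $C$ letters of $U(w_1)$ cancel against $U(w_2)$; see \cite{Co87} and \cite[Lemma 1.4]{Mu21}. For large $r$ we have $|U(m)|>2C$ whenever $|m|\geq r$. The cancellations at the two ends of $U(m)$ then do not meet. Hence
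\begin{equation}\label{eq:local}
|U(w_1mw_2)|=|U(w_1m)|+|U(mw_2)|-|U(m)|
\end{equation}
for every reduced product $w_1mw_2$ with $|m|\geq r$.

Let $h=m_1w_1\cdots m_kw_k$ be cyclically reduced as written, with $k\geq1$ and $|m_j|\geq r$, and put $m_{k+1}=m_1$. Apply \eqref{eq:local} repeatedly to $h^Nm_1$, divide by $N$, and let $N\to\infty$. This gives
\begin{equation}\label{eq:cyclic}
\ell(U(h))=\sum_{j=1}^k\bigl(|U(m_jw_jm_{j+1})|-|U(m_j)|\bigr).
\end{equation}

Let $R$ and $R'$ be rays attached to $K$. A \emph{passage of type $(R,R')$} is a reduced path that runs inward along the $r$ edges of $R$ nearest to $K$, follows a possibly trivial path in $K$, and runs outward along the first $r$ edges of $R'$. There may be infinitely many passages of one type. The next lemma is where $\rho$ is used.

\begin{lem}\label{lem:passage}
Let $u,v\in S_0$ satisfy $\rho(u)=\rho(v)$, and suppose that \eqref{eq:local} holds for both $U$ and $V$. Put $\delta(w)=|U(w)|-|V(w)|$. Then the value of $\delta$ on the label of a passage depends only on the type of the passage.
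\end{lem}

\begin{proof}
Let $R$ and $R'$ lie in the leaf of $x_i$. Since $\rho(u)=\rho(v)$, there are $c,c'\in F$ such that $\iota_cU$ and $\iota_{c'}V$ restrict to the same element $(\alpha,\beta)$ of $E_i$. Put $f(p)=cU(p)$ and $f'(p)=c'V(p)$. For $p,q\in F$ and $a\in A_i$ we have
$$\delta(p^{-1}aq)=d\bigl(f(p),\alpha(a)f(q)\bigr)-d\bigl(f'(p),\alpha(a)f'(q)\bigr).$$

Let $(p_t)_{t\geq0}$ and $(q_t)_{t\geq0}$ be the vertices along lifts of $R$ and $R'$ to $T_{x_i}$, with ends $p_\infty,q_\infty\in I_i$. Both $f(p_t)$ and $f'(p_t)$ tend to $\xi=\beta(p_\infty)$, and both $f(q_t)$ and $f'(q_t)$ tend to $\eta=\beta(q_\infty)$.

A passage of type $(R,R')$ lifts to a segment $[p_r,aq_r]$ with $a\in A_i$. Since it is reduced, $p_\infty\neq aq_\infty$, and so $\xi\neq\alpha(a)\eta$. It follows that $d(y,\alpha(a)z)-|y|-|z|$ is constant for all vertices $y$ near $\xi$ and $z$ near $\eta$. Thus, for all large $t$,
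$$\delta(p_t^{-1}aq_t)=|f(p_t)|+|f(q_t)|-|f'(p_t)|-|f'(q_t)|.$$
The right side does not involve $a$.

Now apply \eqref{eq:local} at the first $r$ edges and at the last $r$ edges of the passage. For $t\geq r$, it shows that $\delta(p_t^{-1}aq_t)-\delta(p_r^{-1}aq_r)$ depends only on $R$, $R'$ and $t$. Given two passages of the same type, we conclude by taking one $t$ that is large enough for both.
\end{proof}

\subsection{A finite dimensional representation}
Let $W\subset M$ be the span of the elements $\ell u-\ell v$, where $u,v\in S_0$ and $\rho(u)=\rho(v)$.

\begin{prop}\label{prop:finite}
The space $W$ is finite dimensional and $G_0$-invariant.
\end{prop}

\begin{proof}
Let $k$ be the number of rays. We show that any finite family of the spanning elements $\ell u-\ell v$ has rank at most $6n-6+k^2$.

Fix representatives of all the $u$ and $v$ in the family, and choose $r\geq1$ such that \eqref{eq:local} holds for each of them. Let $K_r$ be the union of $K$ and the first $r$ edges of every ray. Choose $\phi_0$ such that the projection $X\to\Gamma_{\phi_0}$ is injective on $K_r$ and preserves the valence of each vertex of $K_r$. We regard $K_r$ as a subgraph of $\Gamma_{\phi_0}$. By Lemma \ref{lem:branch}, there is $\phi\geq\phi_0$ such that all branch points of $\Gamma_\phi$ project into $K$.

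For $y\in F\setminus\{1\}$, let $\gamma$ be the reduced loop in $\Gamma_\phi$ that represents $y$, and let $\gamma_0$ be its image in $\Gamma_{\phi_0}$. Both are labelled by a cyclically reduced conjugate $h$ of $\Phi(y)$. Let $N_e(y)$ be the number of times $\gamma$ crosses the oriented arc $e$. Let $N_{R,R'}(y)$ be the number of passages of type $(R,R')$ in $\gamma_0$. Setting these counts to zero at $y=1$, we obtain at most $6n-6+k^2$ elements of $\mathcal F$.

\smallskip
\noindent\textbf{Claim:} For each pair $(u,v)$ in the family, $(\ell u-\ell v)\phi$ is a linear combination of the functions $N_e$ and $N_{R,R'}$.
\smallskip

Let $\delta$ be as in Lemma \ref{lem:passage}, and let $c_{R,R'}$ be its value on passages of type $(R,R')$ (zero if there are none). An \emph{excursion} is a non-trivial reduced path in $\Gamma_{\phi_0}$ that meets $K$ exactly at its endpoints. By the choice of $\phi_0$, it starts with $r$ outward edges of a ray and ends with $r$ inward edges of a ray. These two segments do not overlap, since no oriented edge of $K_r$ is both outward and inward. So its label has the form $mwm'$ with $|m|=|m'|=r$. Give the excursion the weight
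$$\delta(mwm')-\delta(m)-\delta(m').$$

The endpoints of an oriented arc $e$ of $\Gamma_\phi$ project into $K$. So the image of $e$ is a concatenation of edges of $K$ and complete excursions. Let $c_e$ be the sum of the weights of these excursions. We check that
\begin{equation}\label{eq:sum}
\ell(U(h))-\ell(V(h))=\sum_ec_eN_e(y)+\sum_{R,R'}c_{R,R'}N_{R,R'}(y).
\end{equation}

If $\gamma_0\subset K$, the right side is zero. So is the left side, because $h$ is conjugate into some $A_i$, and then $U(h)$ and $V(h)$ are conjugate. Otherwise $\gamma_0$ contains an excursion, since $\gamma$ is a concatenation of arcs. Apply \eqref{eq:cyclic} to $U$ and $V$, taking for the $m_j$ the first and last segments of length $r$ of all the excursions. The words $m_jw_jm_{j+1}$ are then alternately the labels of excursions and of passages. So the left side of \eqref{eq:sum} is the sum of the weights of the excursions, plus the sum of $\delta$ over the passages. This proves \eqref{eq:sum} and the Claim.

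Since $\phi$ acts invertibly on $M$, the Claim gives the bound on the rank. So $W$ is finite dimensional. For $\psi\in S_0$ we have $(\ell u-\ell v)\psi=\ell(u\psi)-\ell(v\psi)\in W$. Thus $\psi$ maps $W$ injectively into itself, hence onto itself, and $W$ is invariant under $G_0=S_0S_0^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:reduce}, we may work under the assumptions made at the end of \S\ref{sec:ore}. Let $N$ be the kernel of the homomorphism
$$G_0\longrightarrow Q_1\times\dots\times Q_s\times\GL_d(\Q),\qquad d=\dim W,$$
given by $\rho$ and by the action on $W$. Write $g\in N$ as $vu^{-1}$ with $u,v\in S_0$. Then $\rho(u)=\rho(v)$, so
$$\tau(g):=\ell g-\ell=(\ell v-\ell u)u^{-1}\in W.$$
As $N$ acts trivially on $W$, we have $\tau(gg')=\tau(g)g'+\tau(g')=\tau(g)+\tau(g')$. So $\tau$ vanishes on $[N,N]$, which therefore fixes $\ell$. By Propositions \ref{prop:stab} and \ref{prop:aut}, the group $[N,N]$ is virtually abelian. By Lemma \ref{lem:Q}, the restriction of our homomorphism to a finite index subgroup has the required form.
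\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tits}]
Subgroups of $\GL_d(\Q)$ and of $\Out(F_m)$ with no non-abelian free subgroup are virtually solvable \cite{Ti72,BFH00,BFH05}. Virtual solvability is preserved by extensions, so the first assertion follows from Theorem \ref{thm:structure}.

A semigroup of injective endomorphisms is left cancellative. Such a semigroup is left amenable if and only if it is Ore and its group of fractions is amenable \cite[(1.23)--(1.28)]{Pa88}. The second assertion now follows from the first.
\end{proof}

\section{Tits alternative for semigroups of endomorphisms}

\subsection{Groups of fractions without free subsemigroups}
Say that a group $H$ has \emph{property} (N) if it is finitely generated and $H=PP^{-1}$ for a subsemigroup $P$ with no free subsemigroup. This property passes to quotients. It also passes to finite index subgroups, by Lemmas \ref{lem:ore} and \ref{lem:index}. We use the following known results.

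\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(Okni\'nski--Salwa \cite[Theorem 1]{OS95})} Let $k$ be a field. A finitely generated subsemigroup of $\GL_d(k)$ with no free subsemigroup generates a virtually nilpotent group.
\item \textup{(Groves; see \cite[\S\S4--5]{Br07})} If a finitely generated solvable group is not virtually nilpotent, then a finite index subgroup has a representation in $\GL_2(k)$, for some field $k$, whose image is not virtually nilpotent.
\item \textup{(Handel--Mosher \cite[Part I, Theorems B and C]{HM23})} Let $H\subset\Out(F_m)$ be a finitely generated subgroup that acts trivially on $H_1(F_m,\Z/3)$ and is not virtually abelian. Suppose that its image in $\Out(B)$ is virtually abelian for every proper free factor $B$ whose conjugacy class it preserves. Then a finite index subgroup of $H$ acts on a Gromov hyperbolic space with two loxodromic elements having disjoint fixed sets on the boundary.
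\item \textup{(\cite[Theorem 6.2.3]{DSU17})} A semigroup of isometries of a Gromov hyperbolic space has bounded orbits, fixes a boundary point, or contains a loxodromic element.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:N}
Let $H$ have property \textup{(N)}. If $H$ is linear or virtually solvable, then it is virtually nilpotent. If $H\subset\Out(F_m)$, then it is virtually abelian.
\end{lem}

\begin{proof}
Finitely many elements of $P$ generate $H$ as a group, so the linear case is Theorem \ref{thm:known}(1). The virtually solvable case follows from it and from Theorem \ref{thm:known}(2).

Suppose that the last assertion fails, and take a counterexample with $m$ minimal. By minimality, a finite index subgroup satisfies the hypotheses of Theorem \ref{thm:known}(3). So we may assume that $H=PP^{-1}$ acts on a hyperbolic space with two loxodromic elements having disjoint fixed sets. Then $H$ has unbounded orbits and preserves no non-empty finite subset of the boundary. Since $H=PP^{-1}$, the same holds for $P$.

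By Theorem \ref{thm:known}(4), $P$ contains a loxodromic element $a$, with attracting and repelling points $a^+$ and $a^-$. The set $Pa^+$ is infinite, so $ba^+\notin\{a^+,a^-\}$ for some $b\in P$. Choose disjoint neighbourhoods $B_1$ of $a^+$ and $B_2$ of $ba^+$ in the boundary, whose closures omit $a^-$. For large $k$,
$$a^k(B_1\cup B_2)\subset B_1,\qquad ba^k(B_1\cup B_2)\subset B_2.$$
By ping-pong, $a^k$ and $ba^k$ generate a free subsemigroup of $P$, a contradiction.
\end{proof}

\subsection{Proof of the alternative}
The following statement needs cancellation on one side only. In particular, it covers every finitely generated semigroup of injective endomorphisms.

\begin{thm}\label{thm:left}
Let $S\subset\OEnd(F)$ be finitely generated and left cancellative. If $S$ has no free subsemigroup, then $S$ is Ore and $G(S)$ is virtually nilpotent.
\end{thm}

\begin{proof}
By Lemma \ref{lem:ore}, $S$ is Ore. Its image in $G(S)$ has no free subsemigroup, so $G(S)$ has property (N). So does the finite index subgroup $G_1$ given by Theorem \ref{thm:structure}. By Lemma \ref{lem:N}, the images of $G_1$ in $\GL_d(\Q)$ and in each $\Out(F_{m_i})$ are virtually nilpotent. The kernel of the map to their product is virtually solvable. Hence $G_1$ is virtually solvable, and Lemma \ref{lem:N} shows that it is virtually nilpotent.
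\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\End(F_n)\subset\OEnd(F_{n+1})$, it suffices to treat outer endomorphisms. If (1) fails, then $G(S)$ is virtually nilpotent by Theorem \ref{thm:left}, and $S$ embeds in it because $S$ is cancellative. The two cases exclude each other, since (1) forces exponential growth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
It suffices to show that the endomorphisms with non-zero determinant form a cancellative monoid. The image of such a $\Phi$ has rank $n$. As $F$ is Hopfian, $\Phi$ is injective, which gives left cancellation.

Suppose that $U\Phi=V\Phi$, and let $\bar F$ be the quotient of $F$ by a term of its lower central series. The subgroup $\Phi(\bar F)$ has finite index in the nilpotent group $\bar F$, because this holds in the abelianization. So every element of $\bar F$ has a positive power on which $U$ and $V$ agree. Roots are unique in the torsion-free nilpotent group $\bar F$, so $U=V$ on $\bar F$. The lower central series of $F$ has trivial intersection, and therefore $U=V$.
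\end{proof}

\begin{rmk}\label{rmk:example}
Okni\'nski's matrix semigroup of intermediate growth \cite{Ok98,Na99} has a counterpart in $\End(F_2)$. Let $a:(x,y)\mapsto(x,yx)$ and $b_m:(x,y)\mapsto(y^m,y^m)$, and let $S$ be generated by $a$ and $b_1$. Then $b_1a^{k-1}b_m=b_{km}$. Let $\pi(N)$ count the integers that are products of positive integers with sum less than $N$. The number of elements of $S$ of length at most $N$ lies between $\pi(N)$ and $N+N^2\pi(N)$. Counting partitions gives $\pi(N)\leq e^{O(\sqrt N)}$, while unique factorization shows that $\pi(N)$ grows faster than every polynomial. So $S$ satisfies neither conclusion of Theorem \ref{thm:main}.

Here $b_1$ is not injective. We do not know whether a finitely generated semigroup of injective endomorphisms that is not right cancellative can have intermediate growth. For such semigroups, Theorem \ref{thm:left} controls only the quotient $S/\!\sim$.
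\end{rmk}

\appendix
\section{Proofs of the lemmas on Ore semigroups}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ore}]
Given $u,v\in S$, two distinct words in $u$ and $v$ have the same value. After appending a suitable letter to both, neither is a prefix of the other. Cancel their longest common prefix, and multiply on the right by $u$. The result is an element of $uS\cap vS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:index}]
Choose $m\geq2$ with $g^m\in G_0$ for all $g\in G(S)$. Let $u,v\in S_0$ and $u\phi=v\psi$. Then $u\phi^m=v(\psi\phi^{m-1})$. Here $\phi^m\in S_0$, and hence $\psi\phi^{m-1}\in S_0$. So $S_0$ is Ore. Since $u\phi=v\phi$ implies $u\phi^m=v\phi^m$, the map $G(S_0)\to G_0$ is injective. It is onto because $vu^{-1}=(vu^{m-1})(u^m)^{-1}$ for all $u,v\in S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Choose $e\in S$ with a representative $E$ whose image $B$ has minimal rank. Write $E=jp$, where $p:F\to B$ is onto and $j:B\to F$ is the inclusion.

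Every element of $S$ has a right multiple in $eS$. So $eS$ is Ore, and its congruence $\sim$ is the restriction of that of $S$. Since $u=(e^2)^{-1}(e^2u)$ in $G(S)$, it follows that $G(eS)=G(S)$.

By left cancellation, $eu\mapsto puj$ is a well defined homomorphism $eS\to\OEnd(B)$. Let $S''$ be its image. The image of $pUj$ is $EUE(F)$, whose rank is at least that of $B$. So $pUj$ is injective, by the Hopf property. Moreover,
$$puj=pvj\iff eue=eve\iff ue=ve.$$
This shows that $S''$ is left cancellative, and so it is Ore. It also shows that $eS\to S''$ identifies only elements that are equivalent under $\sim$. Hence $G(S'')\cong G(S)$.

Put $S'=S''\cup\{1\}$. To see that $S'$ is left cancellative, suppose that $uv=u$ with $u,v\in S''$. Then $uv^2=uv$, so $v^2=v$. Thus $V^2(B)$ is a conjugate of $V(B)$ contained in $V(B)$. The two subgroups have the same image in every finite quotient of $B$, so they are equal by M.~Hall's separability theorem. As $V$ is injective, it is onto, and the idempotent $v$ is the identity. Therefore $S'$ is Ore and $G(S')\cong G(S)$.
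\end{proof}

\end{document}
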